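\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\err}{err}
\newcommand*{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Hereditarily Balanced Sets in High Dimensional Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman and Mass showed that in a good local spectral expander whose links are $\beta$-coboundary expanders, a non-trivial $k$-cohomology element has density at least about $\beta^k/(k+1)!$. The factorial has remained in the later refinements of their theorem.

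We replace it by essentially its square root. For two-sided expanders, and for one-sided expanders that are partite or of large dimension, we prove the lower bound $\beta^{k-1}/(k!)^{1/2+o(1)}$. Coboundary expansion is needed only in the links of vertices, and only in one dimension. We also show that locally minimal cochains of density up to $\beta^{k}/(k!)^{1/2+o(1)}$ expand by a factor arbitrarily close to $\beta$, where the best previous factor was $\beta^k/(k!(k+1)^4)$, and we obtain a corresponding improvement for cosystolic expansion. The proofs rest on a hereditary form of double balance, and on a stable way of dividing each face of a small set among its vertices.
\end{abstract}

\section{Introduction}
A basic way to prove topological expansion of a sparse complex is to deduce it from the links. Kaufman, Kazhdan and Lubotzky~\cite{KKL14} and Evra and Kaufman~\cite{EK16} showed that if a complex is a good spectral expander and its links are coboundary expanders, then its small locally minimal cochains expand. It follows that the complex has no small non-trivial cocycles, and that its codimension one skeleton is a cosystolic expander.

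The meaning of ``small'' in these works, and in~\cite{KM21}, is doubly exponential in the dimension $k$ of the cochain. Kaufman and Mass~\cite{KM22} introduced double balanced sets and used them to show that non-trivial cocycles have density at least about $\beta^k/(k+1)!$, where $\beta$ is the coboundary expansion of the links. Dikstein and Dinur~\cite{DD24} derived cosystolic expansion of the same order with no dependence on the degree, and Kaufman and Mass~\cite{KM25} recently obtained a quantitative expansion bound for cochains of about the same density. These three proofs descend through the dimensions one at a time. An $\ell$-face is compared with its $\ell+1$ facets, and the product of the losses is the factorial.

In this work we avoid the descent. We apply coboundary expansion only in the links of vertices, but we apply it to many parts of the cochain. As a result, the average loss per dimension drops from order $k$ to order $\sqrt{k\log k}$.

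\subsection{Hereditarily balanced sets}
Let $X$ be a $d$-dimensional simplicial complex and let $1\le k<d$. For this introduction one may think of a $k$-cochain $f$ as a set of $k$-faces, of its weight $\norm{f}$ as its density, and of its coboundary $\delta f$ as the set of $(k+1)$-faces that contain an odd number of faces of $f$. Our results hold for coefficients in any abelian group. For a vertex $v$, the localization $f_v$ consists of the faces of $f$ that contain $v$, viewed as $(k-1)$-faces of the link $X_v$, and the restriction $f^v$ consists of the faces of $f$ that lie in $X_v$.

\begin{definition}[Hereditarily balanced sets]\label{def:balanced}
A $k$-cochain $f$ is \emph{hereditarily $\beta$-balanced} if for every vertex $v$, every cochain $g$ that is obtained from $f_v$ by changing some of its values to zero satisfies
$$\norm{\delta g}\ge\beta\norm{g},$$
where the coboundary and the weights are taken in $X_v$.
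\end{definition}

If $f$ is a cocycle then $\delta(f_v)=f^v$, so the choice $g=f_v$ gives $\norm{f_v}\le\beta^{-1}\norm{f^v}$. This is double balance in dimension $0$ in the sense of~\cite{KM22}. Definition~\ref{def:balanced} asks for more than double balance at the vertices, and asks for nothing at larger faces. It holds for every locally minimal cochain when the vertex links are $\beta$-coboundary expanders in dimension $k-1$ (lemma~\ref{lem:minimal-balanced}).

\subsection{Expansion of small hereditarily balanced sets}
Throughout, $0<\beta\le1$ and $0<\varepsilon<1$. In the introduction, a \emph{good enough expander} is a complex of one of the following kinds:
\begin{itemize}
\item a $\lambda$-two-sided local spectral expander;
\item a $(d+1)$-partite $\lambda$-one-sided local spectral expander;
\item any $\lambda$-one-sided local spectral expander with $d\ge k+1+1/\lambda$.
\end{itemize}
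Here $\lambda$ is small enough in terms of $k,\beta,\varepsilon$, and in the partite case also of $d$. Explicit values are given in the body of the paper.

\begin{theorem}[Small hereditarily balanced sets expand]\label{intro-thm:expansion}
Let $X$ be a good enough expander. If $f$ is a hereditarily $\beta$-balanced $k$-cochain and
$$\norm{f}\le\frac{\varepsilon}{22}\left(\frac{\varepsilon\beta}{600\sqrt{(k+1)\ln(k+1)}}\right)^{k},$$
then $\norm{\delta f}\ge(1-\varepsilon)\beta\norm{f}$. In particular, this holds for locally minimal cochains if the vertex links of $X$ are $\beta$-coboundary expanders in dimension $k-1$.
\end{theorem}

The best previous result~\cite{KM25} assumes coboundary expansion in the links of faces of all dimensions, applies up to weight about $\beta^k/(k+2)!$, and gives the expansion factor $\beta^k/(k!(k+1)^4)$. Theorem~\ref{intro-thm:expansion} enlarges the range to $\beta^k/(k!)^{1/2+o(1)}$ for fixed $\varepsilon$, and transfers the expansion of the links to the whole complex almost without loss.

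Let us describe the idea. Suppose that every face divides a fixed mass among its vertices. Each vertex $v$ then sees a real function on $f_v$, and by hereditary balance all the level sets of this function expand in $X_v$. A face in the coboundary of a level set either belongs to $\delta f$, or witnesses a change in the share of $v$ between neighboring faces. So $f$ must expand if the division is \emph{stable}, meaning that it changes little when a random vertex is added to a face of $f$.

To find a stable division, we give each subface $S$ the weight $\theta^{|S|}\norm{f_S}$, for a parameter $\theta$. We regard the logarithm of the total weight below a face as a cooperative game played by its vertices, and divide according to the Shapley value~\cite{Sha53}. If $\norm{f}$ is exponentially smaller than $\theta^k$, there is enough mass to divide. A new random vertex changes the game by $O(\theta)$ on average, so it might change each of the $k+1$ shares by $O(\theta)$. This estimate would require $\theta\approx\beta/k$ and bring back the factorial. However, the changes are averages of first level Fourier coefficients of one non-negative function. After vertices of negligible importance are discarded, the level-one inequality bounds the total change by $O(\theta\sqrt{k\log k})$, so we can take $\theta\approx\beta/\sqrt{k\log k}$.

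\subsection{Application to minimal distance of cohomologies}
Denote by $Z^k(X)$ and $B^k(X)$ the $k$-cocycles and the $k$-coboundaries. Our main application is the following.

\begin{theorem}[Lower bound on cohomology elements]\label{intro-thm:cohomology}
Let $X$ be a good enough expander whose vertex links are $\beta$-coboundary expanders in dimension $k-1$. Then every $f\in Z^k(X)\setminus B^k(X)$ satisfies
$$\norm{f}\ge\frac{1}{2000(k+1)^2}\left(\frac{\beta}{1200\sqrt{(k+1)\ln(k+1)}}\right)^{k-1}=\frac{\beta^{k-1}}{(k!)^{1/2+o(1)}}.$$
\end{theorem}

\begin{remark*}
The best previous bound is $\beta^k/(k+1)!$, up to spectral errors~\cite{KM22,DD24}; see the discussion in~\cite{KM25}. One of its factors $\beta$ concerns $0$-cochains and can be replaced by $1-\lambda$. Even compared with the resulting bound, theorem~\ref{intro-thm:cohomology} gains a factor of $(\Omega(k/\log k))^{k/2}$, uniformly in $\beta$. We have not optimized the constants, so the gain in weight is effective only when $k$ exceeds a large absolute constant. The weaker assumption on the links, and the expansion factor in theorem~\ref{intro-thm:expansion}, apply to every $k$.
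\end{remark*}

We also improve the local-to-global bound for cosystolic expansion, which is $\beta^{k+1}/(4(k+2)!)-e\lambda$ in~\cite{DD24}.

\begin{theorem}[Cosystolic expansion]\label{intro-thm:cosystolic}
Let $X$ be a good enough expander of dimension $d\ge k+2$ whose vertex links are $\beta$-coboundary expanders in dimensions $k-1$ and $k$. Then every $k$-cochain $f$ satisfies
$$\norm{\delta f}\ge\frac{1}{44}\left(\frac{\beta}{2400\sqrt{(k+2)\ln(k+2)}}\right)^{k+1}\dist(f,Z^k(X)).$$
\end{theorem}

\subsection{Relation to the assumptions of previous works}
The results of~\cite{KM22,DD24,KM25} are stated for all one-sided local spectral expanders. For a one-sided expander that is not of the three kinds above, we prove our theorems only with an additional factor $2^{-O(k^2)}$ in the weight bounds and in theorem~\ref{intro-thm:cosystolic}. In that case we do not improve the weights stated in those works. The reason is that non-intersecting random walks need not mix on one-sided expanders.\footnote{This also concerns~\cite[Lemma~4.7]{KM22} (arXiv numbering), which asserts that $\norm{f^u}$ rarely exceeds $\norm{f}$ by much. It relies on a bound of~\cite{DD19} for two-sided expanders, and it fails for one-sided ones. In the complete tripartite $2$-complex, let $f$ be the set of edges between the first two parts. Then $\norm{f}=1/3$, while $\norm{f^u}=1$ on the whole third part.}

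The theorem of~\cite{KM25} also covers sheaves and allows a different expansion constant for each dimension of the links. We consider constant coefficients, and our comparisons are for a single constant $\beta$, as in~\cite{KM22}.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the spectral estimates. Section~\ref{sec:balanced} gives two sources of hereditarily balanced cochains. Theorem~\ref{intro-thm:expansion} is proved in section~\ref{sec:expansion}, and theorems~\ref{intro-thm:cohomology} and~\ref{intro-thm:cosystolic} in section~\ref{sec:cohomology}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
Let $X$ be a finite pure $d$-dimensional simplicial complex, and let $X(j)$ be its set of faces with $j+1$ vertices. We fix a distribution $P_d$ of full support on $X(d)$. A uniformly random $j$-face of a $P_d$-random face has distribution $P_j$. We write $\sigma+x$ for $\sigma\cup\{x\}$ and $\sigma-x$ for $\sigma\setminus\{x\}$.

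Fix an abelian group $\Gamma$, for example $\F_2$. The group $C^j(X)$ of $j$-cochains consists of the antisymmetric $\Gamma$-valued functions on ordered $j$-faces, with $C^{-1}(X)=\Gamma$. The coboundary is
$$\delta f(v_0,\dotsc,v_{j+1})=\sum_{i=0}^{j+1}(-1)^if(v_0,\dotsc,v_{i-1},v_{i+1},\dotsc,v_{j+1}).$$
Its kernel and its image in $C^j(X)$ are $Z^j(X)$ and $B^j(X)$. We write $\sigma\in f$ if $f(\sigma)\ne0$, and we set $\norm{f}=\Pr_{\sigma\sim P_j}[\sigma\in f]$ and $\dist(f,g)=\norm{f-g}$.

\subsection{Coboundary expansion}
\begin{definition}[Coboundary expansion~\cite{LM06,Gro10}]
$X$ is a \emph{$\beta$-coboundary expander in dimension $j$} if $\norm{\delta f}\ge\beta\dist(f,B^j(X))$ for all $f\in C^j(X)$.
\end{definition}
Cosystolic expansion refers to the same inequality with $Z^j(X)$ in place of $B^j(X)$, together with a lower bound on the weight of the elements of $Z^j(X)\setminus B^j(X)$.

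\subsection{Links, localization and restriction}
The link of a face $S$ is $X_S=\{\sigma\setminus S\mid S\subseteq\sigma\in X\}$, with the conditional distribution. For $f\in C^k(X)$, the localization $f_S\in C^{k-|S|}(X_S)$ is defined by $f_S(T)=f(S,T)$, for a fixed ordering of $S$. Thus $\norm{f_\emptyset}=\norm{f}$, and for a $k$-face $S$ the number $\norm{f_S}$ is the indicator of $S\in f$. Averaging $\norm{f_S}$ over the faces of any given size yields $\norm{f}$. The restriction of $f$ to the $k$-faces of $X_v$ is denoted by $f^v$. By the definition of $\delta$,
\begin{equation}\label{eq:local-coboundary}
(\delta f)_v=f^v-\delta(f_v).
\end{equation}
For $h\in C^{j-1}(X_v)$, let $\widehat h\in C^j(X)$ be the cochain that vanishes on the faces not containing $v$ and whose localization to $v$ is $h$. Then
\begin{equation}\label{eq:lift}
\|\widehat h\|=(j+1)P_0(v)\norm{h}\qquad\text{and}\qquad\delta\widehat h=-\widehat{\delta h}.
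\end{equation}

\subsection{Minimal and locally minimal cochains}
A cochain $f\in C^k(X)$ is \emph{minimal} if $\norm{f}=\dist(f,B^k(X))$. It is \emph{locally minimal} if $f_v$ is minimal in $X_v$ for every vertex $v$. By~\eqref{eq:lift}, a minimal cochain is locally minimal. Repeating this inside links shows that all localizations of a minimal cochain are minimal.

\subsection{Local spectral expansion}
Let $\lambda>0$. The complex $X$ is a \emph{$\lambda$-one-sided local spectral expander} if for every face $S$ with $|S|\le d-1$, including $S=\emptyset$, the random walk on the weighted graph of $X_S$ has second eigenvalue at most $\lambda$. It is \emph{two-sided} if in addition all these eigenvalues are at least $-\lambda$. It is \emph{$(d+1)$-partite} if its vertices are colored with $d+1$ colors so that each $d$-face has one vertex of each color.

We use spectral expansion mostly through the following property.

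\begin{definition}[Mixing]\label{def:mixing}
Let $1\le k<d$, $\kappa\ge1$ and $\gamma\ge0$. For a face $S$ with $|S|\le k$, put $m=k+1-|S|$, and choose a random $T\in X_S(m-1)$ and then a random vertex $x$ of $X_{S\cup T}$. We say that $X$ is \emph{$(\kappa,\gamma)$-mixing in dimension $k$} if for all such $S$ and all $a,h:X_S(m-1)\to[0,1]$,
$$\E[a(T)\bar h(x)]\le\kappa\E[a]\E[h]+\gamma(\E[a]+\E[h]),$$
where $\bar h(x)$ is the average of $h$ over the faces of $X_S(m-1)$ that contain $x$.
\end{definition}

The step from $T$ to $x$ is a swap walk~\cite{AJT19,DD19}. The next lemma follows the link-by-link analysis of swap walks and of their colored version in~\cite{DD19}. We prove it in the form that we need.

\begin{lemma}\label{lem:mixing}
Let $X$ be a $d$-dimensional $\lambda$-one-sided local spectral expander, $1\le k<d$ and $n=k+1$. In dimension $k$, the following hold.
\begin{enumerate}[label=(\arabic*)]
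\item If $X$ is two-sided, it is $(1,n\lambda)$-mixing.
\item $X$ is $(1,n\max\{\lambda,1/(d-k)\})$-mixing.
\item If $X$ is $(d+1)$-partite, it is $(2,nd\lambda)$-mixing.
\item $X$ is $(2^n,2^n\lambda)$-mixing. Moreover, in the notation of definition~\ref{def:mixing}, every $b:X_S(0)\to[0,1]$ satisfies
$\E[a(T)b(x)]\le2^m\E[a]\E[b]+(2^m-1)\lambda(\E[a]+\E[b])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expose the vertices $u_1,\dotsc,u_m$ of $T$ one at a time. Suppose that, conditioned on $u_1,\dotsc,u_i$, all $[0,1]$-valued functions $a',b'$ satisfy
\begin{equation}\label{eq:one-step}
\E[a'(u_{i+1})b'(x)]\le c\E[a']\E[b']+\lambda'(\E[a']+\E[b']).
\end{equation}
Let $J_i=\E\big[\E[a(T)\mid u_1,\dotsc,u_i]\,b(x)\big]$. Then $J_0=\E[a]\E[b]$ and $J_{i+1}\le cJ_i+\lambda'(\E[a]+\E[b])$, so
\begin{equation}\label{eq:many-steps}
\E[a(T)b(x)]=J_m\le c^m\E[a]\E[b]+(1+c+\dotsb+c^{m-1})\lambda'(\E[a]+\E[b]).
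\end{equation}
We apply this with $b=\bar h$, noting that $\E[\bar h]=\E[h]$. When $T$ is exposed in a random order, $(u_{i+1},x)$ is a random edge in the link of a face with at most $k$ vertices. Let $M$ be the walk operator of this link and $D$ the number of vertices in its top faces.

For (1), the expander mixing lemma gives~\eqref{eq:one-step} with $c=1$ and $\lambda'=\lambda$. For (2), expanding $\E(\sum_{u\in\sigma}\phi(u))^2\ge0$, where $\sigma$ is a random top face, shows that the eigenvalues of $M$ are at least $-1/(D-1)\ge-1/(d-k)$. Now argue as in (1).

For (4), we may assume $\E[a'],\E[b']>0$. Put $\phi=ra'+b'/r$ with $r^2=\E[b']/\E[a']$. By non-negativity,
$$2\langle a',Mb'\rangle\le\langle\phi,M\phi\rangle\le\E[\phi]^2+\lambda\E[\phi^2]\le4\E[a']\E[b']+2\lambda(\E[a']+\E[b']).$$
So~\eqref{eq:one-step} holds with $c=2$ and $\lambda'=\lambda$.

For (3), condition on the set $C$ of colors of $T$ and on the color $j\notin C$ of $x$, and expose $T$ in order of color. Let $\phi,\phi'$ be mean zero functions on the color classes of $u_{i+1}$ and of $x$ in the current link. The spectral bound for $\phi+\phi'$, extended by zero, gives
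$\E[\phi(u_{i+1})\phi'(x)]\le\frac{(D-1)\lambda}{2}(\E[\phi^2]+\E[\phi'^2])$.
Hence~\eqref{eq:one-step} holds with $c=1$ and $\lambda'=d\lambda$, and~\eqref{eq:many-steps} holds under our conditioning with main term $\E[a\mid C]\E[\bar h\mid j]$. Let $N$ be the number of colors of $X_S$, and let $T'$ be a random face of $X_S(m-1)$. We have $\E[\bar h\mid j]=\frac Nm\E[h(T')\one_{T'\text{ has color }j}]$, and $T'$ has at most $\min\{m,N-m\}$ colors outside $C$. Therefore
$$\frac1{N-m}\sum_{j\notin C}\E[\bar h\mid j]\le\frac{N\min\{m,N-m\}}{m(N-m)}\E[h]\le2\E[h].$$
Averaging over $j$ and then over $C$ gives (3).
\end{proof}

Thus a good enough expander is $(2,\gamma)$-mixing with $\gamma$ as small as needed. The theorems of the introduction are the case $\kappa=2$ of the theorems below, and item (4) gives the weaker statements for arbitrary one-sided expanders.

\section{Hereditarily balanced sets}\label{sec:balanced}
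Call $g$ a \emph{part} of a cochain $f$ if it is obtained from $f$ by changing some values to zero. Then $\norm{f}=\norm{g}+\norm{f-g}$, so by the triangle inequality every cochain $b$ satisfies
\begin{equation}\label{eq:part}
\norm{f+b}-\norm{f}\le\norm{g+b}-\norm{g}.
\end{equation}
In particular a part of a minimal cochain is minimal, as observed by Evra and Kaufman~\cite{EK16}.

\begin{lemma}\label{lem:minimal-balanced}
If the vertex links of $X$ are $\beta$-coboundary expanders in dimension $k-1$, then every locally minimal $f\in C^k(X)$ is hereditarily $\beta$-balanced.
\end{lemma}
\begin{proof}
A part $g$ of $f_v$ is minimal, so $\norm{\delta g}\ge\beta\dist(g,B^{k-1}(X_v))=\beta\norm{g}$.
\end{proof}

The second source of balanced cochains is a variant of the local correction of~\cite{DD24}, in which a change is made only if it is worth its cost. We charge each change by its own weight.

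\begin{lemma}\label{lem:correction}
Let $1\le k\le d-2$, and suppose that the vertex links of $X$ are $\beta$-coboundary expanders in dimensions $k-1$ and $k$. For every $f\in C^k(X)$ there is $f'\in C^k(X)$ such that $\delta f'$ is hereditarily $(\beta/2)$-balanced and
$$\norm{\delta f'}+\frac\beta4\norm{f-f'}\le\norm{\delta f}.$$
\end{lemma}
\begin{proof}
Choose $f'$ that minimizes the left-hand side, which takes finitely many values. Comparing with $f$ proves the inequality. Let $z=\delta f'$, let $v$ be a vertex, and let $h\in C^{k-1}(X_v)$. Comparing $f'$ with $f'-\widehat h$ and using~\eqref{eq:lift} gives $\norm{z_v}\le\norm{z_v+\delta h}+\frac\beta4\norm{h}$. By~\eqref{eq:part}, every part $g$ of $z_v$ satisfies
$$\norm{g}\le\norm{g+\delta h}+\frac\beta4\norm{h}.$$
Choose $h$ with $\norm{g+\delta h}=\dist(g,B^k(X_v))$, so that $\norm{\delta h}\le2\norm{g}$. Adding a coboundary to $h$, we may assume that it is minimal, and then $\norm{h}\le\norm{\delta h}/\beta\le2\norm{g}/\beta$. Hence $\dist(g,B^k(X_v))\ge\norm{g}/2$, and $\norm{\delta g}\ge\beta\norm{g}/2$.
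\end{proof}

\section{Expansion for small hereditarily balanced sets}\label{sec:expansion}
From now on we write $n=k+1$. The formal version of theorem~\ref{intro-thm:expansion} is as follows.

\begin{theorem}[Small hereditarily balanced sets expand]\label{thm:expansion}
Let $1\le k<d$, $0<\beta\le1$, $0<\varepsilon<1$, $\kappa\ge1$, and
$$\eta=\frac{\varepsilon}{11\kappa}\left(\frac{\varepsilon\beta}{300\kappa\sqrt{n\ln n}}\right)^k.$$
Let $X$ be a $d$-dimensional complex that is $(\kappa,\gamma)$-mixing in dimension $k$, with $\gamma\le\eta/(2^{n+1}n^{10})$. Then every hereditarily $\beta$-balanced $f\in C^k(X)$ with $\norm{f}\le\eta$ satisfies
$$\norm{\delta f}\ge(1-\varepsilon)\beta\norm{f}.$$
\end{theorem}

Fix a non-zero $f\in C^k(X)$. Unless stated otherwise, in expectations $\tau$ is a $P_k$-random face \emph{conditioned on $\tau\in f$}, and $x$ is a random vertex of $X_\tau$.

\begin{definition}[Weighting]
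A \emph{weighting} assigns to each $\sigma\in X(k)\cup X(k+1)$ a non-negative vector $\varphi(\sigma)=(\varphi_v(\sigma))_{v\in X(0)}$ that is supported on $\sigma$ and has $\ell_1$-norm $|\varphi(\sigma)|_1\le n$.
\end{definition}

The proof has two parts. The first uses only balance, and shows that $f$ expands if it has a weighting that is large on $f$ and stable. The second uses only mixing, and constructs such a weighting when $f$ is small.

\subsection{Part I - Bound $\delta f$ by a stable weighting}

\begin{proposition}\label{prop:part1}
If $f$ is hereditarily $\beta$-balanced, then every weighting $\varphi$ satisfies
$$\frac{n}{n+1}\cdot\frac{\norm{\delta f}}{\norm{f}}\ \ge\ \frac\beta n\E_\tau|\varphi(\tau)|_1-\E_{\tau,x}|\varphi(\tau+x)-\varphi(\tau)|_1.$$
\end{proposition}

\begin{proof}
For a vertex $v$ and $s>0$, let $g_{v,s}$ be the part of $f_v$ on the faces $T$ with $\varphi_v(T+v)>s$. We have $\beta\norm{g_{v,s}}\le\norm{\delta g_{v,s}}$. Integrating over $s$ and averaging over $v\sim P_0$ gives
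\begin{equation}\label{eq:coarea}
\frac\beta n\norm{f}\E_\tau|\varphi(\tau)|_1\le\frac1{n+1}\E_{\rho\sim P_{k+1}}\sum_{v\in\rho}\int_0^\infty\one[\rho-v\in\delta g_{v,s}]\,ds.
\end{equation}

Fix $\rho$ and $v\in\rho$, and let $N(\rho)=\{u\in\rho\mid\rho-u\in f\}$. Call $s$ \emph{separating} if it lies in the closed interval between $\varphi_v(\rho)$ and $\varphi_v(\rho-u)$ for some $u\in N(\rho)$. Consider $s>0$ that is not separating.
\begin{itemize}
\item If $s>\varphi_v(\rho)$, then $s>\varphi_v(\rho-u)$ for all $u\in N(\rho)$. So $g_{v,s}$ vanishes on all the facets of $\rho-v$, and $\rho-v\notin\delta g_{v,s}$.
\item If $s<\varphi_v(\rho)$, then $s<\varphi_v(\rho-u)$ for all $u\in N(\rho)$. So $g_{v,s}$ agrees with $f_v$ on all the facets of $\rho-v$. Also $v\notin N(\rho)$, because $\varphi_v(\rho-v)=0$. By~\eqref{eq:local-coboundary}, $\rho-v\in\delta g_{v,s}$ if and only if $\rho\in\delta f$.
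\end{itemize}
Hence the integral in~\eqref{eq:coarea} is at most
$$\varphi_v(\rho)\one[\rho\in\delta f]+\sum_{u\in N(\rho)}|\varphi_v(\rho)-\varphi_v(\rho-u)|.$$
Sum over $v$. If $u$ is a uniform vertex of $\rho$, then $\rho-u$ has distribution $P_k$ and $u$ is a random vertex of its link. So the right-hand side of~\eqref{eq:coarea} is at most
$$\frac n{n+1}\norm{\delta f}+\norm{f}\E_{\tau,x}|\varphi(\tau+x)-\varphi(\tau)|_1.\qedhere$$
\end{proof}

\subsection{Part II - Construct a stable weighting}

\begin{proposition}\label{prop:part2}
Let $0<\theta\le1$ and $0<\norm{f}\le\eta$. Suppose that $X$ is $(\kappa,\gamma)$-mixing in dimension $k$, with $\gamma\le\eta/(2^{n+1}n^{10})$. Then there is a weighting $\varphi$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\displaystyle\E_{\tau,x}|\varphi(\tau+x)-\varphi(\tau)|_1\le54\kappa\theta\sqrt{n\ln n}$.
\item For every $\tau\in f$ and $S\subseteq\tau$, $\displaystyle\ |\varphi(\tau)|_1\ge n-\frac{2e^n\eta}{\theta^{|S|}\norm{f_S}}$.
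\item $\displaystyle\E_\tau|\varphi(\tau)|_1\ge n-\frac n{n+1}\cdot\frac{\norm{\delta f}}{\norm{f}}-\frac{4\kappa e^n\eta}{\theta^k}$.
\end{enumerate}
\end{proposition}

We keep these assumptions throughout this subsection, and we put
$$\zeta=2\kappa\theta,\qquad s_0=n^{-10},\qquad L=\ln(1/s_0)=10\ln n.$$

We first define the game. Let $w(\emptyset)=\eta$, let $w(S)=\theta^{|S|}\norm{f_S}$ for faces with $1\le|S|\le n$, and let $w(S)=0$ when $|S|=n+1$. For a face $A$ with at most $n+1$ vertices, define
$$W(A)=\sum_{S\subseteq A}w(S),\qquad F(A)=\min\Big\{n,\ \ln\frac{W(A)}{\eta}\Big\}.$$
The function $F$ is monotone, takes values in $[0,n]$, and has $F(\emptyset)=0$.

Write $A\sim_tK$ for a random subset of $K$ that contains each vertex independently with probability $t$. The \emph{Shapley value} of $F$ on a face $K$, in Owen's integral form~\cite{Sha53,Owe72}, is the vector
$$\Sh_v(K)=\int_0^1\E_{A\sim_tK}[F(A+v)-F(A-v)]\,dt\qquad(v\in K),$$
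extended by zero outside $K$. It is non-negative. The sum of the integrands over $v$ is the derivative of $\E_{A\sim_tK}F(A)$ in $t$, so $|\Sh(K)|_1=F(K)$.

Next we discard the unimportant vertices. For $\sigma\in X(k)\cup X(k+1)$, $v\in\sigma$ and $A\subseteq\sigma$, let
$$\pi_v(A)=\frac1{W(A)}\sum_{S:\ v\in S\subseteq A}w(S),\qquad I_v(\sigma)=\int_0^1\E_{A\sim_t\sigma}[\pi_v(A)]\,dt.$$
Let $s$ be uniform in $[0,s_0]$, independently of $\tau$ and $x$. The \emph{core} of $\sigma$ and the weighting are
\begin{equation}\label{eq:weighting}
K_s(\sigma)=\{v\in\sigma\mid I_v(\sigma)>s\},\qquad\varphi(\sigma)=\E_s\Sh(K_s(\sigma)).
\end{equation}

The proposition follows from four lemmas. The first, which is the only one that uses mixing directly, says that a random new vertex increases $W$ only slightly. For $A\subseteq\tau$, let
$$y_x(A)=\frac{W(A+x)}{W(A)}-1=\frac1{W(A)}\sum_{S\subseteq A}w(S+x).$$

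\begin{lemma}\label{lem:growth}
There are numbers $\err(\tau)\ge0$ with $\E_\tau\err(\tau)\le s_0\theta$, such that for every $\tau\in f$ and every family $\mathcal S$ of subsets of $\tau$,
$$\E_x\sum_{S\in\mathcal S}w(S+x)\le\kappa\theta\sum_{S\in\mathcal S}w(S)+\eta\err(\tau).$$
In particular, $\E_xy_x(A)\le Y(\tau):=\kappa\theta+\err(\tau)$ for all $A\subseteq\tau$, and $\E_\tau Y(\tau)\le\zeta$.
\end{lemma}
\begin{proof}
For $S\subsetneq\tau$, let $r(S,\tau)=\max\{0,\E_x\norm{f_{S+x}}-\kappa\norm{f_S}\}$, and put $\err(\tau)=\frac\theta\eta\sum_{S\subsetneq\tau}r(S,\tau)$. The displayed inequality holds because $\theta\le1$, $w(\emptyset)\ge\norm{f}$ and $w(\tau+x)=0$.

Fix a face $S$ with $|S|\le k$. Apply definition~\ref{def:mixing} with $h$ the indicator of $f_S$, so that $\bar h(x)=\norm{f_{S+x}}$, and with $a$ the indicator of the faces $T\in f_S$ for which $r(S,S\cup T)>0$. For an unconditioned random $T$, this gives
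$$\E_T\big[\one[T\in f_S]\,r(S,S\cup T)\big]\le2\gamma\norm{f_S}.$$
Average over the faces $S$ of a given size and divide by $\norm{f}$. We find that $\E r(S,\tau)\le2\gamma$ when $S$ is a uniform subset of $\tau$ of that size. Hence $\E_\tau\err(\tau)\le2^{n+1}\gamma\theta/\eta\le s_0\theta$. The last assertion follows from $W(A)\ge\eta$.
\end{proof}

The square root comes from the next lemma. It is a version of the level-one inequality~\cite{Tal96}, proved by an entropy argument in the spirit of~\cite{IMR14}.

\begin{lemma}\label{lem:level-one}
Let $K\subseteq\tau$ be determined by $(\tau,s)$, and let $\cE$ be an event determined by $(\tau,x,s)$ with $\Pr[\cE]\le\zeta/s_0$. Then
$$\E_{\tau,x,s}\big[\one_\cE\,|\Sh(K+x)-\Sh(K)|_1\big]\le4\zeta\sqrt{nL}.$$
\end{lemma}
\begin{proof}
Let $G(A)=F(A+x)-F(A)$, so that $0\le G\le\ln(1+y_x)\le y_x$. The coordinate of $x$ in the difference is $\int_0^1\E_{A\sim_tK}G(A)\,dt$, which has expectation at most $\zeta$ by lemma~\ref{lem:growth}. For $v\in K$,
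$$\Sh_v(K+x)-\Sh_v(K)=\int_0^1t\,\partial_v(t)\,dt,\qquad\text{where}\quad\partial_v(t)=\E_{A\sim_tK}[G(A+v)-G(A-v)].$$
We claim that for every $0<t<1$,
\begin{equation}\label{eq:J}
J(t):=\E\Big[\one_\cE\sum_{v\in K}t\,|\partial_v(t)|\Big]\le(1+t)\,\zeta\sqrt{\frac{nL}{1-t}}.
\end{equation}
Since $\int_0^1(1+t)(1-t)^{-1/2}dt=10/3$ and $1\le\frac23\sqrt{nL}$, this proves the lemma.

As $K$ does not depend on $x$, lemma~\ref{lem:growth} gives $J(t)\le2tn\zeta$. This implies~\eqref{eq:J} when $L>n(1-t)$. So assume that $a:=\sqrt{L/(n(1-t))}\le1$. Let $r_v\in\{\pm1\}$ be the sign of $\partial_v(t)$, and let
$$R(A)=\sum_{v\in K}r_v(\one[v\in A]-t).$$
We have $\E_A[G(A)(\one[v\in A]-t)]=t(1-t)\partial_v(t)$, and so $J(t)=\frac1{1-t}\E[\one_\cE GR]$, where the expectation is now also over $A\sim_tK$. For fixed $(\tau,x,s)$ the terms of $R$ are independent and centered. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
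\begin{equation}\label{eq:mgf}
\E_Ae^{aR}\le e^{a^2nt(1-t)}=e^{tL}.
\end{equation}
Apply Young's inequality $Gu\le G\ln G-G+e^u$ with $u=aR-(1+t)L$. Since $G\ln G\le G^2/2\le e^G-1-G\le y_x-G$ and $L\ge2$,
$$aGR\le y_x+\big((1+t)L-2\big)G+e^u\le\big((1+t)L-1\big)y_x+s_0e^{aR-tL}.$$
Multiply by $\one_\cE$ and take expectations. Lemma~\ref{lem:growth} and~\eqref{eq:mgf} yield
$$a\E[\one_\cE GR]\le\big((1+t)L-1\big)\zeta+s_0\Pr[\cE]\le(1+t)L\zeta.$$
Dividing by $a(1-t)$ gives~\eqref{eq:J}.
\end{proof}

With no restriction to a rare event, the same argument would give $\ln(1/\zeta)$ in place of $L$, which is too weak for small $\beta$. The core is introduced to supply this event. We show that passing to the core changes little, and that the core itself rarely changes.

\begin{lemma}\label{lem:core-close}
Let $\sigma\in X(k)\cup X(k+1)$, $s\in[0,s_0]$ and $K=K_s(\sigma)$. Then
$$|\Sh(\sigma)-\Sh(K)|_1\le9n^3s_0\qquad\text{and}\qquad W(K)\ge W(\sigma)/2.$$
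\end{lemma}
\begin{proof}
Let $N=|\sigma|\le n+1$. For $A\subseteq\sigma$, put $\pi(A)=\sum_{v\in\sigma\setminus K}\pi_v(A)$ and $D(A)=F(A)-F(A\cap K)\ge0$. By the union bound, $W(A\cap K)\ge(1-\pi(A))W(A)$. By the definition of the core,
\begin{equation}\label{eq:pi-small}
\frac1{N+1}\sum_{A\subseteq\sigma}\frac{\pi(A)}{\binom N{|A|}}=\int_0^1\E_{A\sim_t\sigma}\pi(A)\,dt\le Ns_0.
\end{equation}
The term $A=\sigma$ gives $\pi(\sigma)\le N(N+1)s_0\le1/2$, which proves the second assertion.

We claim that $D(A)\le(n+1)\pi(A)$. If $\pi(A)\ge n/(n+1)$ this follows from $D\le n$. Otherwise $D(A)\le-\ln(1-\pi(A))\le\pi(A)/(1-\pi(A))\le(n+1)\pi(A)$. Now, for every $v\in\sigma$,
$$\Sh_v(\sigma)-\Sh_v(K)=\int_0^1\E_{A\sim_t\sigma}[D(A+v)-D(A-v)]\,dt.$$
For a set $B\subseteq\sigma$ of size $j$, the coefficient of $D(B)$ here has absolute value $(j-1)!(N-j)!/N!$ if $v\in B$, and $j!(N-j-1)!/N!$ otherwise. These sum over $v$ to at most $2/\binom Nj$. By~\eqref{eq:pi-small},
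$$|\Sh(\sigma)-\Sh(K)|_1\le2(n+1)(N+1)Ns_0\le9n^3s_0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:core-stable}
Let $\cE_1$ be the event $K_s(\tau+x)\cap\tau\ne K_s(\tau)$, and let $\cE_2$ be the event $x\in K_s(\tau+x)$. Then $\Pr[\cE_1]\le2n\zeta$ and $\Pr[\cE_2]\le\zeta/s_0$.
\end{lemma}
\begin{proof}
For $A\subseteq\tau$ we have $\pi_x(A)=0$ and $\pi_x(A+x)\le y_x(A)$. So $\E I_x(\tau+x)\le\zeta$ by lemma~\ref{lem:growth}, and $\Pr[\cE_2]\le\zeta/s_0$ since $s$ is uniform.

Fix $\tau$ and $v\in\tau$. For $A\subseteq\tau$, let $z_x(A)=\frac1{W(A)}\sum_{S:\,v\in S\subseteq A}w(S+x)$. Then
$$|\pi_v(A+x)-\pi_v(A)|=\left|\frac{\pi_v(A)+z_x(A)}{1+y_x(A)}-\pi_v(A)\right|\le z_x(A)+y_x(A)\pi_v(A).$$
By lemma~\ref{lem:growth}, each of the two terms has expectation over $x$ at most $\kappa\theta\pi_v(A)+\err(\tau)$. Write $I=I_v(\tau)$ and $I'=I_v(\tau+x)$. Since $I'-I=\int_0^1t\E_{A\sim_t\tau}[\pi_v(A+x)-\pi_v(A)]\,dt$,
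$$\E_x|I'-I|\le\zeta I+2\err(\tau).$$
The probability over $s$ that $v$ belongs to exactly one of the two cores is at most $|I'-I|/\max\{I,s_0\}$. This is clear for $I\le s_0$, and for $I>s_0$ the probability equals $\max\{0,1-I'/s_0\}\le|1-I'/I|$. A union bound over $v\in\tau$ gives
$$\Pr[\cE_1]\le n\Big(\zeta+\frac2{s_0}\E_\tau\err(\tau)\Big)\le n(\zeta+2\theta)\le2n\zeta.\qedhere$$
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:part2}]
Since $|\Sh(K)|_1=F(K)\le n$, formula~\eqref{eq:weighting} defines a weighting. Write $K=K_s(\tau)$ and $K'=K_s(\tau+x)$.

Outside $\cE_1$, we have $K'=K+x$ if $\cE_2$ occurs and $K'=K$ otherwise. On $\cE_1$, we use lemma~\ref{lem:core-close} for both $\tau$ and $\tau+x$. Thus
$$|\Sh(K')-\Sh(K)|_1\le\one_{\cE_1}\big(18n^3s_0+|\Sh(\tau+x)-\Sh(\tau)|_1\big)+\one_{\cE_2}|\Sh(K+x)-\Sh(K)|_1.$$
By lemma~\ref{lem:core-stable}, both events have probability at most $\zeta/s_0$. Apply lemma~\ref{lem:level-one} to $(\tau,\cE_1)$ and to $(K,\cE_2)$. As $n\ge2$, we obtain
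$$\E_{\tau,x}|\varphi(\tau+x)-\varphi(\tau)|_1\le36n^4s_0\zeta+8\zeta\sqrt{10n\ln n}\le27\zeta\sqrt{n\ln n},$$
which is (1).

Next, $n-F(K)=\max\{0,\ln(e^n\eta/W(K))\}\le e^n\eta/W(K)$. So by lemma~\ref{lem:core-close},
\begin{equation}\label{eq:deficit}
n-|\varphi(\tau)|_1\le\frac{2e^n\eta}{W(\tau)}.
\end{equation}
This implies (2), since $W(\tau)\ge\theta^{|S|}\norm{f_S}$ for every $S\subseteq\tau$.

For (3), let $q(\tau)$ be the probability over $x$ that $\tau+x$ contains a face of $f$ other than $\tau$. Such a face contributes $\theta^n$ to $W(\tau+x)-W(\tau)$, so $q(\tau)\theta^n\le W(\tau)Y(\tau)$ by lemma~\ref{lem:growth}. Together with~\eqref{eq:deficit}, this gives
$$n-|\varphi(\tau)|_1\le(1-q(\tau))\,n+q(\tau)\frac{2e^n\eta}{W(\tau)}\le(1-q(\tau))\,n+\frac{2e^n\eta\,Y(\tau)}{\theta^n}.$$
A $(k+1)$-face that contains exactly one face of $f$ belongs to $\delta f$. Hence $\E_\tau[1-q(\tau)]\le\norm{\delta f}/((n+1)\norm{f})$. Taking expectations and using $\E_\tau Y(\tau)\le2\kappa\theta$ proves (3).
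\end{proof}

\subsection{Proof of theorem~\ref{thm:expansion}}
\begin{proof}
We may assume $f\ne0$. Let $u=\norm{\delta f}/\norm{f}$, and take the weighting of proposition~\ref{prop:part2} with
$$\theta=\frac{\varepsilon\beta}{108\kappa\sqrt{n\ln n}}.$$
The bound in item (1) equals $\varepsilon\beta/2$. Since $108e<300$, we have $\eta\le\frac\varepsilon{11\kappa}(\theta/e)^k$, so the last term in item (3) is at most $4e\varepsilon/11\le\varepsilon n/2$. Proposition~\ref{prop:part1} now gives
$$\frac n{n+1}u\ge\beta\Big(1-\frac u{n+1}-\frac\varepsilon2\Big)-\frac{\varepsilon\beta}2.$$
Therefore $u\ge\frac{n+\beta}{n+1}u\ge(1-\varepsilon)\beta$.
\end{proof}

\begin{remark*}
Suppose that the hypotheses hold with the smaller value $\eta=\frac\varepsilon2(\theta/e)^{k+1}$. Then item (2) with $S=\tau$ can replace item (3), and the same proof gives the factor $(1-\varepsilon)\frac{k+2}{k+1}\beta$. By~\eqref{eq:lift}, $\frac{k+2}{k+1}\beta$ is exactly the expansion of $\widehat h$ when $h\in C^{k-1}(X_v)$ expands by $\beta$.
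\end{remark*}

\section{Cohomologies and cosystolic expansion}\label{sec:cohomology}
Theorem~\ref{thm:expansion} and lemma~\ref{lem:minimal-balanced} already show that non-trivial cocycles have weight at least $\beta^k/(k!)^{1/2+o(1)}$ when $\kappa\le2$. To prove theorem~\ref{intro-thm:cohomology}, we save one more factor of $\beta$.

\begin{theorem}[Lower bound on cohomology elements]\label{thm:cohomology}
Let $1\le k<d$, $0<\beta\le1$, $\kappa\ge1$, and
$$\eta=\frac1{2000n^2}\left(\frac\beta{600\kappa\sqrt{n\ln n}}\right)^{k-1}.$$
Let $X$ be a $d$-dimensional $\lambda$-one-sided local spectral expander with $\lambda\le1/(384n^4)$, which is $(\kappa,\gamma)$-mixing in dimension $k$ with $\gamma\le\eta/(2^{n+1}n^{10})$. If the vertex links of $X$ are $\beta$-coboundary expanders in dimension $k-1$, then $\norm{f}>\eta$ for every $f\in Z^k(X)\setminus B^k(X)$.
\end{theorem}

The saving comes from running the double balance argument of~\cite{KM22} in the top two dimensions, where spectral expansion suffices.

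\begin{lemma}\label{lem:dense-subface}
Let $X$ be a $\lambda$-one-sided local spectral expander with $\lambda\le1/(384n^4)$, and let $f\ne0$ be a minimal $k$-cocycle, $1\le k<d$. With probability at least $1/2$, a random $\tau\in f$ contains a face $S$ with $|S|=k-1$ and $\norm{f_S}\ge1/(128n^2)$.
\end{lemma}
\begin{proof}
We first show that every face $\sigma$ with $|\sigma|\in\{k,k+1\}$ satisfies
\begin{equation}\label{eq:double-balance}
\sum_{v\in\sigma}\norm{(f_{\sigma-v})^v}\ge\norm{\delta(f_\sigma)}\ge(1-\lambda)\norm{f_\sigma}.
\end{equation}
If $T\in\delta(f_\sigma)$, then $\delta f(\sigma\cup T)=0$ forces $(\sigma-v)\cup T\in f$ for some $v\in\sigma$. This gives the first inequality. For $|\sigma|=k+1$ we have $\norm{\delta(f_\sigma)}=\norm{f_\sigma}$. For $|\sigma|=k$, let $p_a$ be the measure of the vertices of $X_\sigma$ on which $f_\sigma$ equals $a\in\Gamma$. By minimality $p_0=\max_ap_a$. The spectral bound for the indicators of these sets gives $\norm{\delta(f_\sigma)}\ge(1-\lambda)(1-\sum_ap_a^2)\ge(1-\lambda)(1-p_0)$, as required.

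Let $c=1/(32n^2)$. For a face $S$ with $|S|\in\{k-1,k\}$ and a vertex $v$ of $X_S$, call $(S,v)$ \emph{exceptional} if $\norm{(f_S)^v}>4\norm{f_S}+c$. Let $H_S$ be the measure of such vertices $v$ in $X_S$. Lemma~\ref{lem:mixing}(4), with $m\le2$, applied to the indicators of $f_S$ and of these vertices, gives
$$(4\norm{f_S}+c)H_S\le4\norm{f_S}H_S+3\lambda(\norm{f_S}+H_S).$$
So $H_S\le6\lambda\norm{f_S}/c$. A $k$-face contains $n^2$ pairs $(S,v)$ of these two sizes. Hence the $k$-faces that contain an exceptional pair have measure at most $6n^2\lambda\norm{f}/c\le\norm{f}/2$.

Let $\tau\in f$ contain no exceptional pair. By~\eqref{eq:double-balance}, some facet $\sigma$ of $\tau$ has $4\norm{f_\sigma}+c\ge(1-\lambda)/n$, so $\norm{f_\sigma}\ge1/(8n)$. By~\eqref{eq:double-balance} again, some facet $S$ of $\sigma$ has $4\norm{f_S}+c\ge1/(16n^2)$, so $\norm{f_S}\ge1/(128n^2)$.
\end{proof}

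\begin{proof}[Proof of theorem~\ref{thm:cohomology}]
Suppose that $\norm{f}\le\eta$. Replacing $f$ by a lightest element of $f+B^k(X)$, we may assume that it is minimal. It is still non-zero, and it is hereditarily $\beta$-balanced by lemma~\ref{lem:minimal-balanced}. Take the weighting of proposition~\ref{prop:part2} with $\theta=\beta/(220\kappa\sqrt{n\ln n})$. Since $220e<600$, we have $\eta\le(\theta/e)^{k-1}/(2000n^2)$. By lemma~\ref{lem:dense-subface} and item (2), with probability at least $1/2$,
$$|\varphi(\tau)|_1\ge n-\frac{256n^2e^n\eta}{\theta^{k-1}}\ge n-\frac{256e^2}{2000}\ge n-1.$$
Thus $\E_\tau|\varphi(\tau)|_1\ge n/4$. Since $\delta f=0$, proposition~\ref{prop:part1} and item (1) give $\beta/4\le54\beta/220$, which is false.
\end{proof}

We finish with the formal version of theorem~\ref{intro-thm:cosystolic}.

\begin{theorem}[Cosystolic expansion]\label{thm:cosystolic}
Let $1\le k\le d-2$, $0<\beta\le1$, $\kappa\ge1$, and
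$$\eta=\frac1{22\kappa}\left(\frac\beta{1200\kappa\sqrt{(k+2)\ln(k+2)}}\right)^{k+1}.$$
Let $X$ be a $d$-dimensional complex that is $(\kappa,\gamma)$-mixing in dimension $k+1$, with $\gamma\le\eta/(2^{k+3}(k+2)^{10})$. Suppose that its vertex links are $\beta$-coboundary expanders in dimensions $k-1$ and $k$. Then every $f\in C^k(X)$ satisfies
$$\norm{\delta f}\ge\min\Big\{\eta,\ \frac\beta4\dist(f,Z^k(X))\Big\}\ge\eta\dist(f,Z^k(X)).$$
\end{theorem}
\begin{proof}
Suppose that $\norm{\delta f}\le\eta$, and let $f'$ be given by lemma~\ref{lem:correction}. Then $\delta f'$ is a hereditarily $(\beta/2)$-balanced $(k+1)$-cocycle of weight at most $\eta$. Theorem~\ref{thm:expansion}, in dimension $k+1$ and with $\varepsilon=1/2$, shows that $\delta f'=0$. Hence $\frac\beta4\dist(f,Z^k(X))\le\frac\beta4\norm{f-f'}\le\norm{\delta f}$. The second inequality holds because $\eta\le\beta/4$ and distances are at most $1$.
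\end{proof}

\end{document}
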